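\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\link}{Lk}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}
\title{On the realization of cohomology rings by real toric objects}
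\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi and Park computed the cohomology ring of a real topological toric manifold away from the prime $2$, and showed that odd torsion occurs. We determine which rings their formula produces.
\begin{enumerate}
\item Over any coefficient ring containing $1/2$, projective real toric manifolds, small covers and real topological toric manifolds have the same cohomology rings. These are exactly the rings attached to a class of finite stratified CW complexes.
\item A finite-dimensional connected graded-commutative $\Q$-algebra vanishing in degrees $1$ and $2$ is the rational cohomology ring of a real toric manifold if and only if some elementary abelian $2$-group acts on it fixing only the constants.
\end{enumerate}
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The real points of a nonsingular complete toric variety of dimension $n$ form a closed $n$-manifold with an action of $\Z_2^n$, where $\Z_2=\Z/2\Z$. It is called a \emph{real toric manifold}, and we call it \emph{projective} if the variety is. It has two topological relatives, the \emph{small covers} of \cite{DJ91} and the \emph{real topological toric manifolds} of \cite{IFM13}. Projective real toric manifolds are small covers, and all of these are real topological toric manifolds. The classes differ. For instance, an orientable surface of genus two is a small cover but not a real toric manifold.

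The mod $2$ cohomology of these objects is described in \cite{DJ91}, and their rational Betti numbers were found by Suciu and Trevisan \cite{Su13}. Choi and Park \cite[Theorems~4.5 and 4.6]{CP17} gave a formula for the cohomology ring with coefficients in $\Q$ or in $\Z_q$, $q$ odd, and they made the product explicit in \cite{CP20}. The prime $2$ was then treated by Cai and Choi \cite{CC21}, Franz \cite{Fr22} and Fan \cite{Fa25}.

These results start from a manifold and compute a ring. Less is known in the other direction. Following an idea of Bosio and Meersseman \cite{BM06}, Choi and Park constructed real toric manifolds with any given odd torsion \cite[Theorem~5.10]{CP17}, and even torsion was added in \cite{CC21}. Those constructions prescribe one summand, and leave the other summands and the products uncontrolled. On the other hand, there is an evident restriction. The orbit space is contractible, so after inverting $2$ the group $\Z_2^n$ fixes only the constants in cohomology.

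\begin{question}\label{q1}
Which graded rings are given by the formula of Choi and Park? Does the answer depend on the class of real toric objects?
\end{question}

\begin{question}\label{q2}
Is the action of a $2$-group fixing only the constants the sole restriction on the rational cohomology ring?
\end{question}

We answer Question~\ref{q1} in Theorem~\ref{thm:main1}, for every coefficient ring containing $1/2$. The rings are those of the \emph{admissible complexes} of Definition~\ref{def:adm}, and each of them is the entire cohomology ring of a projective real toric manifold. In particular, the cohomology ring of any small cover is that of a projective real toric manifold, usually of larger dimension. One step of the proof has independent interest: the invariants of any subgroup of $\Z_2^n$ in the cohomology ring of a projective real toric manifold again form such a ring (Theorem~\ref{thm:inv}).

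Theorem~\ref{thm:main2} answers Question~\ref{q2} affirmatively for algebras vanishing in degrees $1$ and $2$. We do not settle that question without this hypothesis. Our constructions give no useful bound on the dimension, and they say nothing at the prime $2$.

Section~\ref{sec:prelim} puts the formula of Choi and Park in a convenient form. In Section~\ref{sec:small} we realize the ring of an admissible complex as a ring of invariants of a small cover, and in Section~\ref{sec:toric} we replace the small cover by a real toric manifold. The classes which are not invariant are removed in Section~\ref{sec:inv}. Section~\ref{sec:rational} constructs an admissible complex from an algebra.

\section{Real toric objects and their cohomology}\label{sec:prelim}

Coefficients lie in a commutative ring $R$ containing $1/2$, unless others are displayed. Let $V$ be a $\Z_2$-vector space of finite dimension $r$, and let $G=V^\ast$.

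A \emph{$V$-space} is a space $S$ with subspaces $S_\chi$, $\chi\in V$, which are all open or are all subcomplexes of a CW structure, such that $S_0=\varnothing$ and $S_{\chi+\psi}\subseteq S_\chi\cup S_\psi$. Writing $CS$ for the cone on $S$, put
\[
 \cR(S)=\bigoplus_{\chi\in V}H^\ast(CS,S_\chi).
\]
This is a graded ring under the cup product followed by restriction from $(CS,S_\chi\cup S_\psi)$ to $(CS,S_{\chi+\psi})$. If $S$ is contractible, we may replace $CS$ by $S$. A map $S\to S'$ which restricts to homotopy equivalences $S_\chi\to S'_\chi$ for all $\chi$ is called an \emph{equivalence}. It induces a ring isomorphism on $\cR$. Two $V$-spaces are \emph{equivalent} if a chain of equivalences joins them.

\begin{definition}\label{def:adm}
A \emph{$V$-complex} is a finite CW complex $Q$ with a subspace $W_e\subseteq V$ assigned to each open cell $e$, such that
\[
 Q(W)=\bigcup_{W_e\subseteq W}e
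\]
is a subcomplex for every subspace $W$. We regard it as a $V$-space with $Q_\chi=\bigcup_{\chi\notin W_e}e$. It is \emph{admissible} if $Q$ is contractible and $\dim W_e\le\dim e$ for every $e$.
\end{definition}

A simplicial complex $K$ with a map $\mu$ from its vertices to $G$ also gives a $V$-space, denoted by $(K,\mu)$. Let $K_\chi$ be the full subcomplex on the vertices $x$ with $\chi(\mu(x))=1$. The subspaces of $(K,\mu)$ are the unions $O_\chi\subseteq|K|$ of the open stars of these vertices. Each $O_\chi$ deformation retracts onto $K_\chi$. We call a vertex \emph{silent} if $\mu(x)=0$.

Let $K$ be a star-shaped simplicial $(n-1)$-sphere. A \emph{characteristic function} is a map $\lambda$ from its vertices to $\Z_2^n$ which is linearly independent on each face. The cone $P$ on $|K|$ is divided into dual cells $P_\sigma$ of dimension $n-|\sigma|$, for $\sigma\in K$. Up to equivariant homeomorphism, real topological toric manifolds are the spaces
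\[
 M(K,\lambda)=(\Z_2^n\times P)/\!\sim,
\]
where $(g,z)\sim(g',z)$ if $z\in P_\sigma$ and $g-g'$ is in the span of $\lambda(\sigma)$; see \cite{DJ91,IFM13}. Small covers correspond to polytopal $K$. For a real toric manifold, $K$ underlies the fan and $\lambda$ reduces the primitive vectors mod $2$. Assigning the annihilator of $\lambda(\sigma)$ to $P_\sigma$ makes $P$ an admissible $(\Z_2^n)^\ast$-complex.

The following is a form of the theorem of Choi and Park \cite{CP17,CP20}.

\begin{proposition}\label{prop:CP}
For $M=M(K,\lambda)$ we have $H^\ast(M)\cong\cR(P)$ as graded rings. If $\pi\colon\Z_2^n\to G$ is surjective, then $H^\ast(M)^{\ker\pi}\cong\cR(K,\pi\lambda)$.
\end{proposition}
\begin{proof}
Triangulate $P$ barycentrically and order its vertices. The simplices of $M$ are represented by pairs $(g,s)$, with $s$ a simplex of $P$. The cochain algebra of $M$ is the sum of its eigenspaces for $\Z_2^n$. The cochains of character $\chi$ are
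\[
 (g,s)\longmapsto(-1)^{\chi(g)}c(s),\qquad c\in C^\ast(P,P_\chi).
\]
In a cup product the characters are added and the cochains $c$ are multiplied. This proves the first statement. The characters trivial on $\ker\pi$ form $V$. The inclusion $P_\chi\subseteq O_\chi$ is a homotopy equivalence, as both retract onto $K_\chi$. The second statement follows.
\end{proof}

\section{Construction of small covers}\label{sec:small}

We first move an admissible complex onto a sphere. Given an assignment of subspaces $W_z\subseteq V$ to the points $z$ of a space, write
\[
 \Sigma_W=\{z\mid W\subseteq W_z\},\qquad\Sigma_\chi=\{z\mid\chi\in W_z\}.
\]

\begin{lemma}\label{lem:sphere}
Let $Q$ be an admissible $V$-complex. For large $n$ there is such an assignment on a PL sphere $S^{n-1}$, for which each $\Sigma_W$ is a closed subpolyhedron of dimension at most $n-1-\dim W$, and the $V$-space with subspaces $S^{n-1}\setminus\Sigma_\chi$ is equivalent to $Q$.
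\end{lemma}
\begin{proof}
Proceeding cell by cell, we construct a simplicial $V$-complex $T$, a map $Q\to T$ which is a homotopy equivalence on each union of subcomplexes $Q(W)$, and an assignment $W_z$ on $|T|$, such that
\begin{enumerate}[(a)]
\item $\Sigma_W$ is a closed subpolyhedron, and $\dim(s\cap\Sigma_W)\le\dim s-\dim W$ for each simplex $s$ that meets it;
\item $T_\chi$ is contained in $|T|\setminus\Sigma_\chi$, and the inclusion is a homotopy equivalence.
\end{enumerate}
For a $0$-cell we add a vertex $z$ with $W_z=0$. Let $e$ be the next cell, of dimension $d>0$. Deform its attaching map, inside $T(W_e)$, to a map $\phi$ which is simplicial on a subdivision of $\partial\Delta^d$. Attach this subdivided sphere to $T$ by adding all the simplices $\sigma\cup\phi(\sigma)$ and their faces. The result has a simplicial retraction $\rho$ onto $T$, which is homotopic to the identity along straight lines in its fibers. Put $W_z=W_{\rho(z)}$. Property (a) is preserved by taking preimages under a simplicial map.

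Now glue in $\Delta^d$, and give all new simplices the subspace $W_e$. By (b), we have $W_z\subseteq W_e$ on $\partial\Delta^d$. Assign $W_e$ to the center $c$ of $\Delta^d$, and let $W_z$ be constant along the rays from $c$ elsewhere. If $\chi\notin W_e$, then $\Sigma_\chi$ misses everything we have attached. If $\chi\in W_e$, then its complement retracts, first radially and then by $\rho$, onto the previous complement. This gives (b).

The set $\Sigma_W\cap\Delta^d$ is empty unless $W\subseteq W_e$, and it is then a cone of dimension at most $d-\dim W$. Here we use $\dim W_e\le d$. Triangulate $\Delta^d$ as a cone with a generic interior apex $c'$. Consider a boundary simplex $s$ and a simplex $t$ of a triangulation of $\Sigma_W\cap\Delta^d$. If $s\cup t$ affinely spans $\R^d$, then $(s\star c')\cap t$ has codimension at least $\dim W$ in $s\star c'$. Otherwise this intersection lies in $s$. In both cases (a) holds. This completes the construction of $T$.

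Embed $T$ as a full subcomplex of a PL sphere of dimension $n-1\ge\max(6,\dim T+3,r)$. To do so, place $T$ in $\partial\Delta^n$ and subdivide the simplices outside $T$. Let $D$ be the set where the barycentric coordinates of the vertices of $T$ have sum at least $1/2$. It is a regular neighborhood of $T$, so it is contractible with simply connected boundary. Hence $D$ is a PL ball, by the $h$-cobordism theorem \cite{RS72}.

Pull back $W_z$ along the standard retraction $D\to|T|$. On each simplex the new set $\Sigma_W$ is cut out by the join of the old one with a face. By (a), it is a subpolyhedron of codimension at least $\dim W$, both in $D$ and in $\partial D$. Finally attach a cone to $\partial D$, extend $W_z$ radially, and assign $V$ to the apex. In the resulting sphere, the complement of $\Sigma_\chi$ deformation retracts onto $|T|\setminus\Sigma_\chi$.
\end{proof}

Fix an inclusion $V\subseteq(\Z_2^n)^\ast$, with dual projection $\pi\colon\Z_2^n\to G$. The next proof imitates the resolution of toric singularities \cite[Section~2.6]{Fu93}, with $\Z_2[t]$ in place of $\Z$.

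\begin{lemma}\label{lem:label}
The sphere of Lemma~\ref{lem:sphere} has a polytopal triangulation $K$, in which every $\Sigma_\chi$ is a full subcomplex, and a characteristic function $\lambda$ such that $\lambda(x)$ is annihilated by $W_x$ for every vertex $x$.
\end{lemma}
\begin{proof}
Identify the sphere with the boundary of a simplex around the origin. Cut it by a central hyperplane arrangement so that its faces and all $\Sigma_\chi$ are subcomplexes. This cell complex is polytopal, because its fan is the normal fan of a zonotope. Its barycentric subdivision is polytopal too, and the $\Sigma_\chi$ are full in it. Stellar subdivisions preserve both properties.

Let $E_x\subseteq\Z_2^n$ be the annihilator of $W_x$. If $x$ is the barycenter of a cell $\sigma$, then $\dim E_x>\dim\sigma$. We can therefore choose $v_x\in E_x\otimes\Z_2[t]$, in order of increasing $\dim\sigma$, so that every facet has nonzero determinant. Indeed, each choice must only avoid finitely many proper subspaces over the infinite field $\Z_2(t)$.

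If the determinant of some facet is divisible by $t$, that facet has a nonempty face $\tau$ with $\sum_{x\in\tau}v_x\equiv0\pmod t$. Subdivide $\tau$ by a new vertex $w$, and put $v_w=t^{-1}\sum_{x\in\tau}v_x$. If $\tau$ is a vertex, this just divides its vector by $t$. Fullness gives $E_w=\sum_{x\in\tau}E_x$, so $v_w\in E_w\otimes\Z_2[t]$. Each facet containing $\tau$ is replaced by facets whose determinants have one less factor $t$. Treating the largest power first, we reach determinants prime to $t$. Put $\lambda(x)=v_x(0)$.
\end{proof}

The single value $\lambda(x)$ does not determine $W_x$. We record the rest of $W_x$ by adding vertices next to $x$.

\begin{lemma}\label{lem:twin}
Let $\lambda$ be a characteristic function on a polytopal $(n-1)$-sphere $K$, let $x$ be a vertex, and let $g\in\Z_2^n$. There is a polytopal $(n+1)$-sphere with five further vertices $y_0,y_1,y_2,x',x''$ and a characteristic function to $\Z_2^n\oplus\Z_2^2$ extending $\lambda$, as follows. The first components of the new values are $0,0,0,\lambda(x),g$. Deleting $y_0,y_1,y_2$ leaves the union of $K$ with the join of $\link_Kx$ and the simplex $\{x,x',x''\}$.
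\end{lemma}
\begin{proof}
Join $K$ with the boundary of the triangle $\{y_0,y_1,y_2\}$. Subdivide $\{x,y_1,y_2\}$ by $x'$, and then subdivide $\{x,x',y_1\}$ by $x''$. For a basis $e_1,e_2$ of $\Z_2^2$, assign
\[
 y_0\mapsto e_1+e_2,\quad y_1\mapsto e_1,\quad y_2\mapsto e_2,\quad
 x'\mapsto\lambda(x)+e_1,\quad x''\mapsto g+e_2.
\]
Only the independence on the new facets needs checking. Each is the union of a triple and a facet $\sigma$ of $\link_Kx$. Work modulo the span of $\lambda(\sigma)$. The triples $\{x',y_1,y_2\}$ and $\{x,x',y_2\}$ give bases. The others consist of $x''$ and two of $x,x',y_1$. Those two span $\langle\lambda(x),e_1\rangle$, which does not contain $g+e_2$.
\end{proof}

\begin{proposition}\label{prop:small}
Every admissible $V$-complex is equivalent to $(K',\pi'\lambda')$, for some small cover $M(K',\lambda')$ and some surjection $\pi'$ onto $G$.
\end{proposition}
\begin{proof}
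Take $(K,\lambda)$ from Lemma~\ref{lem:label}. Apply Lemma~\ref{lem:twin} once for each vertex $x$ of this $K$ and each element of the annihilator $W_x^\perp\subseteq G$, taking for $g$ a lift of that element. Extend $\pi$ by zero on the new coordinates. Let $K'$ be the result, and let $K^+$ be obtained by deleting all the vertices $y_j$, which are silent. The inclusion $K^+\subseteq K'$ is an equivalence.

The complex $K^+$ arises from $K$ by replacing each vertex $x$ with a simplex whose values in $G$ span $W_x^\perp$. Collapse these simplices to get a simplicial map $K^+\to K$. The simplex over $x$ meets $K^+_\chi$ exactly when $\chi\notin W_x$. Thus $K^+_\chi$ maps by a homotopy equivalence onto the full subcomplex on the vertices outside $\Sigma_\chi$. That subcomplex is a deformation retract of $|K|\setminus\Sigma_\chi$. Open stars map into open stars, so we have an equivalence to the $V$-space of Lemma~\ref{lem:sphere}.
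\end{proof}

\section{Construction of real toric manifolds}\label{sec:toric}

A small cover is the real locus of a projective toric variety with quotient singularities of odd order. We resolve these singularities without changing the $V$-space. Reducing the multiplicities one prime at a time is an idea from \cite{Be17,BT17}. What we add is control of the real locus, by means of silent vertices.

\begin{proposition}\label{prop:toric}
Let $M(K,\lambda)$ be a small cover and $\pi\colon\Z_2^n\to G$ a surjection. Then $(K,\pi\lambda)$ is equivalent to $(K',\pi'\lambda')$, for some projective real toric manifold $M(K',\lambda')$ and some surjection $\pi'$ onto $G$.
\end{proposition}
\begin{proof}
We consider complete simplicial projective fans with a chosen lattice vector $v_x$ on each ray, not necessarily primitive, such that every facet has odd determinant. A surjection from the lattice to $G$ gives the values $\mu(x)$. To start, realize $K$ as the boundary of a large simplicial polytope around the origin, and move its vertices to nearby lattice points congruent to $\lambda(x)$ mod $2$. We must make all determinants $\pm1$. We use two moves, both of which preserve projectivity.

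\smallskip\noindent\emph{Twisting.}
For each vertex $x$, add a summand $\Z^2$ to the lattice, mapping to zero in $G$. Place in it the fan of $\PP^2$, with vectors $y_{x0},y_{x1},y_{x2}$ of sum zero, and replace $v_x$ by $v_x+y_{x1}+2y_{x2}$. The new fan is that of a toric bundle with fiber a product of planes. Its complex is the join of $K$ with a sphere of silent vertices. So the $V$-space changes by an equivalence, and the same determinants occur, up to sign.

Let $p$ be an odd prime. Consider a nontrivial linear relation mod $p$ among the vectors of a face of the twisted fan, with coefficients $a_x$ on the old vertices and $b_{xj}$ on $y_{xj}$. Some $a_x$ is nonzero, since the fiber is nonsingular. The component in the summand of this $x$ gives
\[
 b_{x0}\equiv b_{x1}+a_x\equiv b_{x2}+2a_x\pmod p.
\]
Hence $b_{x0},b_{x1},b_{x2}$ are distinct. We conclude:
\begin{equation}\label{eq:silent}
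\parbox{0.8\textwidth}{every such relation involves a silent vertex, and for $p=3$ both coefficients $1$ and $2$ occur on silent vertices.}
\end{equation}

\smallskip\noindent\emph{Subdividing.}
Let $\tau$ be a face containing a silent vertex. Subdivide it at a lattice vector $w=\sum_{x\in\tau}c_xv_x$, where each $c_x$ is a quotient of odd positive integers. Determinants are multiplied by the $c_x$ and remain odd, and $\mu(w)=\sum_{x\in\tau}\mu(x)$. Let $K'$ be the new complex.

No $K_\chi$ contains $\tau$, so $K_\chi\subseteq K'_\chi$. If $w\in K'_\chi$, then $\tau$ meets $K_\chi$ in a nonempty proper face. The link of $w$ in $K'_\chi$ is a join with this face, so it is contractible. Thus $K_\chi\to K'_\chi$ is always a homotopy equivalence. Since $O'_\chi\subseteq O_\chi$, the identity $|K'|\to|K|$ is an equivalence.

\smallskip
Now let $p$ be the largest prime dividing a determinant, and let $p^\nu$ be its largest power that does so. Twist once. Choose a facet of the twisted fan whose determinant is divisible by $p^\nu$, and a nontrivial relation $\sum_{x\in\tau}a_xv_x\equiv0\pmod p$ on a face $\tau$ of it, with all $a_x\not\equiv0$.

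Suppose $p\ge5$. The odd primes less than $p$ generate $(\Z/p\Z)^\times$. Indeed, the subgroup they generate contains the $(p-1)/2$ odd integers between $0$ and $p$. If it were proper, these would be exactly the squares, whereas $4$ is a square. So we may take each $a_x$ to be a product of odd primes less than $p$. By \eqref{eq:silent} we may subdivide at $w=p^{-1}\sum a_xv_x$.

Suppose $p=3$. Write $\tau=\tau_1\sqcup\tau_2$ according to the coefficient, and put $s_j=\sum_{x\in\tau_j}v_x$, so that $s_1\equiv s_2\pmod3$. Subdivide $\tau$ at $w=s_1+s_2$. Each new facet contains exactly one of the faces $\tau_1\cup\{w\}$ and $\tau_2\cup\{w\}$. Subdivide these at the lattice vectors $(s_1+w)/3$ and $(s_2+w)/3$. All three subdivisions are allowed by \eqref{eq:silent}.

In either case, the facets containing $\tau$ are replaced by facets whose determinants have one less factor $p$ and no larger prime factor. The other facets are untouched. So any remaining facet with determinant divisible by $p^\nu$ belongs to the twisted fan, and \eqref{eq:silent} still applies to it. After finitely many steps there is none. Induction on $\nu$, and then on $p$, finishes the proof.
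\end{proof}

\section{Invariant subrings and the realization theorem}\label{sec:inv}

A \emph{face} of a real toric manifold is the real locus of the closure of a torus orbit. Blowing up a face of a projective real toric manifold gives another one. For a real line bundle $\xi$, we write $H_\ast(X;\xi)$ for homology with the associated local system of rank one over $R$.

For $h\ge1$, the group $H_\ast(\RP^h;\xi)$ has a summand $R$ in degree $0$ if $\xi$ is trivial, a summand $R$ in degree $h$ if $\xi$ is the orientation bundle, and nothing else. In particular, a blow-up along a face of odd codimension has acyclic fibers, and it pulls the orientation bundle back to the orientation bundle. It therefore preserves cohomology, as well as homology with coefficients in that bundle.

Blow-ups in even codimension behave like removal of the center. This role of parity is familiar from the work of Rains \cite{Ra10} on real wonderful models.

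\begin{lemma}\label{lem:even}
Let $X$ be a projective real toric manifold. Let $\cF$ be a family of faces of positive even codimension, closed under nonempty intersections, with union $Y$. Then $X\setminus Y$ is open in an iterated blow-up $\widehat X$ of $X$ along faces, and $H^\ast(\widehat X)\to H^\ast(X\setminus Y)$ is an isomorphism.
\end{lemma}
\begin{proof}
Blow up a minimal $Z\in\cF$, obtaining $X'$ with exceptional divisor $E$. The strict transforms of the other members form a smaller family of the same kind, with union $Y'$. By induction it suffices to show that $H^\ast(X'\setminus Y',X\setminus Y)=0$. By the Thom isomorphism this is, up to a shift, $H^\ast(E\setminus Y';\gamma)$, where $\gamma$ is the tautological bundle.

Every member meeting $Z$ contains it. Hence $E\setminus Y'$ fibers over $Z$, and the fiber is an odd-dimensional projective space with a union of linear subspaces removed. These subspaces and their nonempty intersections have odd dimension, so none has homology with coefficients in $\gamma$. The Mayer--Vietoris sequence and duality show that the fiber has no cohomology with coefficients in $\gamma$.
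\end{proof}

We shall need to remove faces of both parities. The next lemma replaces them by even-dimensional ones. A \emph{tower} over a real toric manifold $T_0$ is obtained from it by finitely many steps
\[
 T\longmapsto\PP(1\oplus\xi\oplus1),
\]
where $\xi$ is a real line bundle on $T$. The faces of the new space are the subbundles spanned by summands over the faces of $T$. For $Z\subseteq T$, let $Z^0\subset Z^1\subset Z^2$ be the subbundles over $Z$ spanned by the first one, two and three summands.

\begin{lemma}\label{lem:parity}
Let $L$ be a line bundle on a projective real toric manifold $T_0$, and let $Y_0$ be a union of faces. There are a tower $T\to T_0$ and a family of even-dimensional faces of $T$, closed under nonempty intersections, whose union $Y$ maps to $Y_0$ inducing $H_\ast(Y;L)\cong H_\ast(Y_0;L)$.
\end{lemma}
\begin{proof}
Call a \emph{model} an order-preserving family $(Z_i)_{i\in I}$ of faces of a tower, indexed by a finite poset and lying over $Y_0$, such that $\hocolim_IZ_i\to Y_0$ is an isomorphism on $H_\ast(-;L)$. The faces contained in $Y_0$ form a model.

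Each face $Z$ of a tower is an iterated projective bundle over a face $F$ of $T_0$. Put $\delta(Z)=\dim F$ if all its successive fibers have even dimension, and $\delta(Z)=0$ otherwise.

\smallskip\noindent\emph{Step 1.}
Let $\dim Z$ be odd. We find a line bundle $\xi$ on the tower and a union $B$ of faces of $Z$, each lying over a face of $T_0$ of dimension less than $\delta(Z)$, such that
\begin{equation}\label{eq:twist}
 H_\ast(Z,B;L\otimes\xi)=0.
\end{equation}
If some fiber has odd dimension, take $B=\varnothing$ and let $\xi$ be the tautological bundle of the last such stage. The later fibers are acyclic, and the odd fiber has no homology with these coefficients.

Otherwise $\dim F$ is odd. Choose a one-dimensional face $C\cong\RP^1$ of $F$, and let $B_F$ be the union of the faces of $F$ disjoint from $C$. Then $F\setminus B_F$ is the union of the affine charts at the two fixed points of $C$. It is the total space of a vector bundle $\nu$ over $C$. Some divisor of $T_0$ meets $C$ transversally in one point, so we can choose $\xi$ on $T_0$ with $L\otimes\xi\otimes\det\nu$ nontrivial on $C$. The Thom isomorphism gives $H_\ast(F,B_F;L\otimes\xi)=0$. Take for $B$ the preimage of $B_F$ in $Z$.

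\smallskip\noindent\emph{Step 2.}
Let $Z=Z_{i_0}$ be an odd-dimensional member of a model, and extend the tower using $\xi$ from Step 1. The circle bundle $Z^1\to Z$ has a section, and its fiberwise orientation bundle is $\xi$. So \eqref{eq:twist} gives $H_\ast(Z^1,B^1;L)\cong H_\ast(Z,B;L)$. Since $B^2\to B$ has acyclic fibers, it follows that
\begin{equation}\label{eq:thick}
 H_\ast(Z^1\cup B^2;L)\cong H_\ast(Z;L).
\end{equation}

Let $J$ consist of $Z^1$ and the faces $E^1,E^2$, where $E$ runs over the faces in $B$, ordered by inclusion. It is closed under nonempty intersections, so its homotopy colimit is its union $Z^1\cup B^2$. Form a poset $I'$ by replacing $i_0$ with $J$. Here each $i<i_0$ is placed below $Z^1$ and below no other element of $J$, and each $i>i_0$ is placed above all of $J$. For $i\ne i_0$ in $I$, use the face $Z_i^2$ if $i>i_0$, and $Z_i^0$ otherwise.

We claim that this is a model. Let $q\colon I'\to I$ be the natural map. By the transitivity of homotopy colimits \cite{HV92}, it suffices that the homotopy colimit over $q^{-1}(I_{\le i})$ map to $Z_i$ by an isomorphism on $H_\ast(-;L)$, for each $i$. If $i\ne i_0$, this poset has the greatest element $i$, and the assertion is clear. If $i=i_0$, then above any of its elements there is a least element of $J$. So $J$ is homotopy cofinal, and \eqref{eq:thick} applies.

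The old members other than $Z$ keep their parity and their value of $\delta$. The face $Z^1$ has even dimension, and the other new members have $\delta<\delta(Z)$. Thus the multiset of values of $\delta$ on the odd-dimensional members decreases. After finitely many repetitions we obtain a model with only even-dimensional members.

\smallskip\noindent\emph{Step 3.}
Multiply the tower by one copy of $\RP^2$ for each incomparable pair $\{i,j\}$ in $I$. Define a face $\square_k$ of the product of these planes for each $k\in I$. Its factor at $\{i,j\}$ is one fixed point if $k=i$, another fixed point if $k=j$, and the whole plane otherwise.

The faces $Z_k\times\square_k$, $k\in c$, have a common point exactly when $c$ is a chain. Their intersection is then the product of $Z_{\min c}$ with some planes, and has even dimension. Take these intersections as the family. Their union $Y$ is the homotopy colimit of the intersections over the poset of chains. The planes being acyclic, it has the homology of $\hocolim_IZ_i$, compatibly with the maps to $Y_0$.
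\end{proof}

\begin{lemma}\label{lem:embed}
Let $T_0$ be a face of a projective real toric manifold $X$, and let $T\to T_0$ be a tower with $s$ steps. Suppose $T_0$ has codimension at least $2s+2$. After blow-ups of $X$ along faces of codimension $3$, there is a proper face which is identified with $T$ over $T_0$, faces corresponding to faces.
\end{lemma}
\begin{proof}
It suffices to carry out one step, at a cost of $2$ in codimension. Let $D_1,\dots,D_4$ be faces of codimension one containing $T_0$, and let $\nu_j$ be the normal bundle of $D_j$ restricted to $T_0$. Let $D$ be a face of codimension one meeting $T_0$ transversally, and let $j\le3$. Blowing up $D\cap D_j\cap D_4$ leaves $T_0$ unchanged, and adds the class of $D\cap T_0$ to $w_1(\nu_j)$ and $w_1(\nu_4)$. These classes span $H^1(T_0;\Z_2)$ by \cite{DJ91}. So we can arrange that $(\nu_1,\nu_2,\nu_3)\cong(1,\xi,1)$. Now blow up $D_1\cap D_2\cap D_3$. The preimage of $T_0$ is the face $\PP(\nu_1\oplus\nu_2\oplus\nu_3)$.
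\end{proof}

\begin{theorem}\label{thm:inv}
Let $M_0$ be a projective real toric manifold of dimension $n$, and let $\Gamma$ be a subgroup of $\Z_2^n$. There is a projective real toric manifold $M$, independent of $R$, with $H^\ast(M)\cong H^\ast(M_0)^\Gamma$ as graded rings.
\end{theorem}
\begin{proof}
We may assume $n$ even, by passing to $M_0\times\RP^1$ and $\Gamma\times\Z_2$ if necessary. We treat $\Gamma=\langle g\rangle$. The resulting $M$ will have even dimension and the isomorphism will be $\Z_2^n$-equivariant, so the general case follows by iteration.

For an invariant subset $A\subseteq M_0$, write $A[h]$ for the quotient of $A\times S^h$ by $(g,-1)$. Let $N\ge n+2$ be even, and put $X=M_0[N]$. This is the real locus of a toric bundle over $\PP^N$, so it is a projective real toric manifold, of even dimension. Restriction to a fiber identifies $H^\ast(M_0)^\Gamma$ with the quotient of $H^\ast(X)$ by the ideal of elements of degree at least $N$. We must remove this ideal.

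Let $L$ be the orientation bundle of $X$. Its restriction to the face $M_0[h]$ does not depend on the even number $N\ge h$. A generic linear function on the moment polytope gives a filtration
\[
 \varnothing=F_0\subset F_1\subset\dots\subset F_u=M_0
\]
by unions of faces, in which $F_j\setminus F_{j-1}$ is a vector space of dimension $d_j\le n$ with a linear action of $g$; see \cite{DJ91}. By the Thom isomorphism,
\[
 H_i(F_j[h],F_{j-1}[h];L)\cong H_{i-d_j}(\RP^h;\epsilon_j).
\]
Here $\epsilon_j$ is trivial or tautological, independently of $h\ge1$ and $N$.

Choose $h_1\ge\dots\ge h_u\ge1$, with $h_j$ even exactly when $\epsilon_j$ is trivial. Then $H_\ast(\RP^{h_j};\epsilon_j)$ is concentrated in degree zero, and it maps isomorphically to $H_\ast(\RP^N;\epsilon_j)$ in degrees below $N$. Put
\[
 Y_0=\bigcup_jF_j[h_j]\subseteq T_0=M_0[h_1].
\]
Filter $Y_0$ by the partial unions and $X$ by the $F_j[N]$. The five lemma gives
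\begin{equation}\label{eq:low}
 H_i(Y_0;L)\xrightarrow{\ \cong\ }H_i(X;L)\quad(i\le n),\qquad H_i(Y_0;L)=0\quad(i>n).
\end{equation}

Apply Lemma~\ref{lem:parity} to $T_0$, $L$ and $Y_0$. These data do not depend on $N$, so we may now choose $N$ large enough for Lemma~\ref{lem:embed}. We obtain a blow-up $X'\to X$ along faces of odd codimension, and a union $Y\subset X'$ of faces as in Lemma~\ref{lem:even}, such that \eqref{eq:low} holds for the pair $(X',Y)$. By duality,
\[
 H^j(X'\setminus Y)\cong H_{n+N-j}(X',Y;L).
\]
By \eqref{eq:low}, this vanishes for $j\ge N$, and $H^j(X)\to H^j(X'\setminus Y)$ is an isomorphism for $j<N$. Hence $H^\ast(X'\setminus Y)\cong H^\ast(M_0)^\Gamma$ as rings. Let $M$ be the manifold supplied by Lemma~\ref{lem:even}. All maps inducing these ring isomorphisms are equivariant, and no choice depended on $R$.
\end{proof}

\begin{theorem}\label{thm:main1}
Let $R$ be a commutative ring containing $1/2$. For a graded $R$-algebra $A$, the following are equivalent.
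\begin{enumerate}
\item $A\cong H^\ast(M;R)$ for a projective real toric manifold $M$.
\item $A\cong H^\ast(M;R)$ for a small cover $M$.
\item $A\cong H^\ast(M;R)$ for a real topological toric manifold $M$.
\item $A\cong\cR(Q)$ for an admissible $V$-complex $Q$, for some $V$.
\end{enumerate}
Moreover, given $Q$, one manifold in \textup{(1)} serves for all $R$.
\end{theorem}
\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are inclusions of classes, and (3)$\Rightarrow$(4) is Proposition~\ref{prop:CP}. Given $Q$, Propositions~\ref{prop:small}, \ref{prop:toric} and \ref{prop:CP} provide a projective real toric manifold $M_0$ and a subgroup $\Gamma$ with $H^\ast(M_0)^\Gamma\cong\cR(Q)$. Apply Theorem~\ref{thm:inv}.
\end{proof}

\begin{corollary}
For each nonempty finite CW complex $Y$, there is a projective real toric manifold with the same cohomology ring over $\Z[1/2]$ as the suspension of $Y$.
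\end{corollary}
\begin{proof}
Take $V=\Z_2$, and let $Q$ be the reduced cone on $Y$. Put $W_e=0$ on $Y$ and $W_e=V$ elsewhere.
\end{proof}

Taking a Moore space for $Y$ recovers the odd torsion of \cite[Theorem~5.10]{CP17}, now with no other reduced cohomology away from $2$.

\section{Rational cohomology ring of a real toric manifold}\label{sec:rational}

\begin{theorem}\label{thm:main2}
Let $A$ be a finite-dimensional graded-commutative $\Q$-algebra with $A^0=\Q$ and $A^1=A^2=0$. The following are equivalent.
\begin{enumerate}
\item $A\cong H^\ast(M;\Q)$ for a projective real toric manifold $M$.
\item $A\cong H^\ast(M;\Q)$ for a real topological toric manifold $M$.
\item An elementary abelian $2$-group $G$ acts on $A$ by graded algebra automorphisms with $A^G=\Q$.
\end{enumerate}
\end{theorem}

We have already seen that (1)$\Rightarrow$(2)$\Rightarrow$(3). Assume (3), with $G$ finite, and write $A=\bigoplus_{\chi\in V}A_\chi$ for the decomposition by characters, so that $A_0=\Q$. By Theorem~\ref{thm:main1} it remains to find an admissible $V$-complex $Q$ with $\cR(Q)\cong A$. We first construct its algebraic counterpart. Below, cdga means commutative differential graded algebra over $\Q$.

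\begin{lemma}\label{lem:cdga}
There is a finite-dimensional cdga $\B=\bigoplus_W\B_W$, where $W$ runs over the subspaces of $V$, with the following properties.
\begin{enumerate}[\upshape(a)]
\item $\B^0=\Q$ and $\B^1=0$, and $\B_W$ vanishes in degrees below $3\dim W$.
\item $d\B_W\subseteq\bigoplus_{W'\supseteq W}\B_{W'}$ and $\B_W\B_{W'}\subseteq\B_{W+W'}$.
\item For $I_\chi=\bigoplus_{W\ni\chi}\B_W$, the ring $\bigoplus_\chi H^\ast(I_\chi)$, with products $I_\chi I_\psi\subseteq I_{\chi+\psi}$, is isomorphic to $A$, respecting the characters.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U$ be a positively graded vector space with a basis whose elements carry nonzero characters. Let $F(U)$ be the free graded-commutative algebra on $U$, modulo the ideal generated by the elements of positive degree and character zero. It has a basis consisting of the monomials whose factors have linearly independent characters. Any derivation preserving characters descends to $F(U)$, and any map $U\to A$ preserving degrees and characters extends to it.

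Give each element of $A$ a \emph{weight} equal to its degree. The usual construction of a minimal model \cite{Su77} gives a quasi-isomorphism $\cM=(F(U),d)\to A$ preserving characters and weights, with $d$ decomposable. Namely, at stage $k\ge3$, add closed generators of degree $k$ for the cokernel on $H^k$. Then add generators of degree $k$, mapping to zero, which kill the kernel on $H^{k+1}$. Their characters are nonzero, and they create no new elements of degree $k+1$. There are finitely many generators of each degree, and their weights are at least their degrees.

For each generator $u$, adjoin a generator $\bar u$ of degree one less, with the same character and weight. We extend $d$ to $\B=F(U\oplus\bar U)$ so that $d\bar u=u-\phi_u$ with $\phi_u$ decomposable. Suppose this has been done in weights less than that of $u$, and filter the subalgebra obtained so far by word length. The associated graded complex is the direct sum of the complexes
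\begin{equation}\label{eq:koszul}
 \langle\bar u_1,u_1\rangle\otimes\dots\otimes\langle\bar u_k,u_k\rangle,\qquad d\bar u_i=u_i,
\end{equation}
over sets of generators with independent characters. These are acyclic for $k>0$. Hence the cocycle $du$ equals $d\phi_u$ for some $\phi_u$ in this subalgebra with the character and weight of $u$. Such an element is decomposable.

Let $\B_W$ be spanned by the monomials in which the characters of the unbarred factors span $W$. Then (a) is clear. So is (b), because $du$ involves only unbarred generators and has the character of $u$.

We have inclusions $\cM_\chi\subseteq I_\chi$, compatible with products. To see that they are quasi-isomorphisms, filter again by word length, and let $\chi_i$ be the character of $u_i$ in \eqref{eq:koszul}. That summand meets $I_\chi$ only if $\chi=\sum_{i\in J}\chi_i$ for some set $J$, which is then unique. The intersection is
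\[
 \Bigl(\prod_{i\in J}u_i\Bigr)\otimes\bigotimes_{i\notin J}\langle\bar u_i,u_i\rangle .
\]
It is acyclic unless $J$ contains all the indices, and in that case it is spanned by a basis monomial of $\cM_\chi$. This proves (c).

Finally, divide $\B$ by the elements whose weight exceeds the top degree of $A$. This makes it finite-dimensional and preserves (a)--(c).
\end{proof}

Put $\B(W)=\B/\bigoplus_{W'\not\subseteq W}\B_{W'}$. This is a contravariant diagram of cdgas. Each map
\[
 \B(W)\longrightarrow\lim_{W'\subsetneq W}\B(W')
\]
is onto, with kernel $\B_W$. In other words, the diagram is Reedy fibrant. Moreover, $I_\chi$ is the kernel of $\B(V)\to\lim_{W\not\ni\chi}\B(W)$.

For a $V$-complex $Q$, the diagram $A_{PL}(Q(W))$ of polynomial forms is also Reedy fibrant, and its corresponding ideals compute $H^\ast(Q,Q_\chi;\Q)$. Weakly equivalent fibrant diagrams are joined by weak equivalences through fibrant diagrams, and these induce quasi-isomorphisms on the above limits and kernels. Consequently, if $A_{PL}(Q(-))$ is weakly equivalent to $\B(-)$, then
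\begin{equation}\label{eq:ring}
 \bigoplus_{\chi\in V}H^\ast(Q,Q_\chi;\Q)\cong A\quad\text{as rings.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Each $\B(W)$ is finite-dimensional, connected and zero in degree one. Take a functorial cofibrant replacement and apply Sullivan's realization functor. By \cite{Su77,BG76} we obtain a diagram of simply connected spaces $Y(W)$ with $A_{PL}(Y(-))$ weakly equivalent to $\B(-)$.

We construct a $V$-complex $Q$ and compatible rational equivalences $Q(W)\to Y(W)$, by induction on $W$. Let $Q(0)$ be a finite rational approximation of $Y(0)$ with one vertex and no $1$-cells. For $W\ne0$, let $Q(<W)$ be the union of the $Q(W')$ with $W'\subsetneq W$. It is simply connected, and the relative rational cohomology of $Q(<W)\to Y(W)$ is that of $\B_W$. This is finite-dimensional and vanishes below degree $3\dim W$. By the rational Hurewicz theorem, we can kill it, one degree at a time, by attaching finitely many cells of dimension at least $3\dim W$. Assign $W$ to these cells.

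The complex $Q$ satisfies \eqref{eq:ring} and the dimension condition, and it is simply connected and rationally acyclic. It may still have torsion in low degrees, which we remove as follows. Let $\widetilde Q(W)$ be the preimage of $Q(W)$ under the path fibration $\widetilde Q\to Q$. The fiber $\Omega Q$ is connected and rationally acyclic, with finitely generated homology in each degree. Hence $\widetilde Q(W)\to Q(W)$ is a rational equivalence, and $\widetilde Q(W)$ has finitely generated homology in each degree. It is simply connected, because $Q(0)$ contains the $2$-skeleton of $Q$. The pair $(\widetilde Q(W),\widetilde Q(<W))$ has no integral homology below degree $\dim W$.

Repeat the induction with $\widetilde Q(W)$ in place of $Y(W)$. This time we ask that $Q'(W)\to\widetilde Q(W)$ be a rational equivalence whose relative integral homology also vanishes in degrees at most $r=\dim V$. By Mayer--Vietoris, the same vanishing holds for $Q'(<W)\to\widetilde Q(<W)$. Thus the relative integral homology of $Q'(<W)\to\widetilde Q(W)$ vanishes below degree $\dim W$. By the Hurewicz theorem, finitely many cells of dimension at least $\max(2,\dim W)$ kill it through degree $r$. Finitely many higher cells then kill the remaining rational homology.

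Since $\widetilde Q$ is contractible, $Q'$ is $(r-1)$-connected. It is also finite and simply connected. We can therefore make it contractible by attaching finitely many cells of dimension greater than $r$, to which we assign $V$. This does not alter the $Q'_\chi$, and it preserves \eqref{eq:ring} because $Q'$ is rationally acyclic. The result is an admissible $V$-complex with ring $A$, and Theorem~\ref{thm:main1} completes the proof.
\end{proof}

\begin{example}
Let $a,b,c,d$ have degree $4$, and consider
\[
 \Q[a,b,c,d]/(a^2,\,b^2,\,c^2,\,d^2,\,ab-cd,\,ac-bd,\,ad-bc).
\]
Give $a,b,c$ independent characters of $\Z_2^3$, and give $d$ their sum. Only the constants are invariant, so this is the rational cohomology ring of a projective real toric manifold. On the other hand, $\Q[x]/(x^3)$ with $\deg x=4$ is not the cohomology ring of any real topological toric manifold, because every sign change fixes $x^2$.
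\end{example}

\begin{remark}
The hypothesis $A^1=A^2=0$ is used only in this section, to obtain simply connected spaces $Y(W)$. Theorem~\ref{thm:main1} holds in all degrees. Also, the hypothesis can always be achieved by tripling the degrees. So, up to this change of grading, every finite-dimensional connected graded-commutative $\Q$-algebra satisfying condition (3) of Theorem~\ref{thm:main2} is the cohomology ring of a projective real toric manifold.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Be17} D.~Bergh, \emph{Functorial destackification of tame stacks with abelian stabilisers}, Compos. Math. 153 (2017).
\bibitem{BM06} F.~Bosio and L.~Meersseman, \emph{Real quadrics in $\mathbb{C}^n$, complex manifolds and convex polytopes}, Acta Math. 197 (2006).
\bibitem{BG76} A.~K. Bousfield and V.~K.~A.~M. Gugenheim, \emph{On PL de Rham theory and rational homotopy type}, Mem. Amer. Math. Soc. 179 (1976).
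\bibitem{BT17} W.~Bruns and M.~von Thaden, \emph{Unimodular triangulations of simplicial cones by short vectors}, J. Combin. Theory Ser. A 150 (2017).
\bibitem{CC21} L.~Cai and S.~Choi, \emph{Integral cohomology groups of real toric manifolds and small covers}, Mosc. Math. J. 21 (2021); arXiv:1604.06988.
\bibitem{CP17} S.~Choi and H.~Park, \emph{On the cohomology and their torsion of real toric objects}, Forum Math. 29 (2017); arXiv:1311.7056.
\bibitem{CP20} S.~Choi and H.~Park, \emph{Multiplicative structure of the cohomology ring of real toric spaces}, Homology Homotopy Appl. 22 (2020); arXiv:1711.04983.
\bibitem{DJ91} M.~W. Davis and T.~Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. 62 (1991).
\bibitem{Fa25} F.~Fan, \emph{On the integral cohomology of real toric manifolds}, arXiv:2509.06059.
\bibitem{Fr22} M.~Franz, \emph{The cohomology rings of real toric spaces and smooth real toric varieties}, Proc. Roy. Soc. Edinburgh Sect. A 152 (2022); arXiv:2008.08961.
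\bibitem{Fu93} W.~Fulton, \emph{Introduction to toric varieties}, Princeton University Press, 1993.
\bibitem{HV92} J.~Hollender and R.~M. Vogt, \emph{Modules of topological spaces, applications to homotopy limits and $E_\infty$ structures}, Arch. Math. 59 (1992).
\bibitem{IFM13} H.~Ishida, Y.~Fukukawa and M.~Masuda, \emph{Topological toric manifolds}, Mosc. Math. J. 13 (2013).
\bibitem{Ra10} E.~M. Rains, \emph{The homology of real subspace arrangements}, J. Topol. 3 (2010); arXiv:math/0610743.
\bibitem{RS72} C.~P. Rourke and B.~J. Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.
\bibitem{Su13} A.~I. Suciu, \emph{The rational homology of real toric manifolds}, arXiv:1302.2342.
\bibitem{Su77} D.~Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES 47 (1977).
\end{thebibliography}

\end{document}
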